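\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}(4)}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rop}{\mathsf{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Gravity with algebraic torsion: the metric-affine approach beyond $f(R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $f(R)$ gravity with a metric compatible connection, the torsion is fixed by the matter distribution and the metric obeys the Palatini field equations. We determine all the functions of the full curvature tensor for which the torsion is fixed algebraically in this way, assuming four dimensions, spinless matter and an analytic Einstein--Cartan limit. Up to terms which do not affect the solutions, they are labelled by the Holst parameter and by an arbitrary invariant function $F$ of a symmetric tensor. We construct them explicitly and solve for the torsion. Their metric equations are those of the Palatini theory with Lagrangian $F(R_{(ij)})$, which therefore has an exact realization with torsion and without non-metricity. Among the functions of the Ricci tensor alone, only $f(R)$ survives.
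\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) is widely regarded as the low-curvature limit of a more complete theory. Singularities, inflation, dark energy and quantum corrections all suggest adding nonlinear curvature terms to its action \cite{reviews}. With the Levi--Civita connection this has a known price: in four dimensions every such term either is topological or raises the order of the field equations \cite{lovelock}.

More is possible when the connection is an independent field. If it preserves the metric but may have torsion, the geometry is that of the Einstein--Cartan theory, where torsion is tied algebraically to its source \cite{hehl}. Capozziello, Cianci, Stornaiolo and Vignolo \cite{CCSV} proved that this feature survives for a Lagrangian $f(R)$. In their theory the torsion is a gradient built from the trace of the energy--momentum tensor. The metric equations coincide with those of Palatini $f(R)$ gravity and of a Brans--Dicke theory with parameter $-3/2$.

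This coincidence reflects projective invariance, which exchanges vector torsion and vector non-metricity \cite{sotiriou,IPT}. Pradisi and Salvio \cite{PS} showed that the connection is also non-dynamical for a function of one fixed combination of $R$ and the Holst pseudoscalar. They describe theories with a non-dynamical connection, in general, as those which can be brought to a form linear in the curvature. This leaves the problem of deciding which nonlinear Lagrangians can be so transformed.

For an unconstrained connection a much larger class is known. Any function of the symmetrized Ricci tensor leads to Einstein-like equations for an auxiliary metric \cite{afonso,BD}, the Born--Infeld models being a prominent example \cite{BI}. The connection of these Ricci-based theories has, in general, a non-metricity which no projective transformation removes. Imposing metric compatibility on the same Lagrangians gives different theories, whose stability has been discussed in \cite{BD,AR}. Linearization does not settle such questions, since in theories of a Lorentz connection extra modes can appear at nonlinear order only \cite{YN,AS}.

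Uniqueness results are available in other settings. Lovelock's programme has been extended to Lagrangians which are polynomials in differential forms \cite{MZ,MRR}, a class which does not contain $f(R)$. Closest to the present work is the result of Krasnov and Mitsou \cite{KM} on theories of a Lorentz connection alone. They find several theories with six extra primary constraints, of which only GR has two degrees of freedom. Their setting contains neither a tetrad nor matter, so it does not see the modified coupling to matter which distinguishes $f(R)$ from GR.

In this paper we find the largest class of curvature Lagrangians to which the mechanism of \cite{CCSV} extends. We allow any invariant function of the 36 components of the curvature, analytic near zero and with an Einstein--Cartan limit. We prove that three properties are equivalent:
\begin{itemize}
\item[(A)] the field equations determine the torsion algebraically, from the curvature and the first derivatives of the energy--momentum tensor;
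\item[(B)] the momenta of the connection have the same sixfold degeneracy as in the Einstein--Cartan theory;
\item[(C)] up to trivial terms, the Lagrangian belongs to an explicit family $f_F$, with $F$ a function of the four invariants of a symmetric tensor.
\end{itemize}
The theories of \cite{CCSV}, and their Holst extension \cite{PS}, are those in which $F$ depends on the trace only. To our knowledge, both the remaining Lagrangians and the completeness of the list are new. Two ingredients have precedents. A second tetrad has been used to describe Ricci-based theories in the study of stress-tensor deformations \cite{TT}. The form \eqref{mom} which we derive for the momentum resembles the double duality ansatz of quadratic Poincar\'e gauge theory \cite{mielke}, where it is imposed in order to find special solutions.

We construct the family $f_F$ in Sec.~II, and we couple it to matter and make (A) and (B) precise in Sec.~III. The classification is proved in Sec.~IV. Sec.~V treats the relation with Palatini and scalar-tensor theories, and Sec.~VI Friedmann--Robertson--Walker (FRW) cosmology. The scope of the results is discussed in Sec.~VII.

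\section{Field equations in empty space}

We describe a metric $g$ and a compatible connection $\Gamma$ by an orthonormal coframe $e^a$ and a Lorentz connection $\omega^{ab}$, with curvature $\Omega^{ab}=\frac12R^{ab}{}_{cd}\,e^c\wedge e^d$ and covariant exterior derivative $D$. The frame indices $a,b,c,d,m$ are moved with $\eta=\mathrm{diag}(-1,1,1,1)$, while $i,j,h,k$ are coordinate indices, with the conventions of \cite{CCSV}. Tensors of rank two are treated as matrices with mixed indices; their transposition and symmetry refer to $\eta$.

On $\g=\mathfrak{so}(1,3)$ we use the invariant scalar product and the duality operator
\begin{equation}
\la x,y\ra=\tfrac12\varepsilon_{abcd}\,x^{ab}y^{cd},\qquad (\star x)^{ab}=\tfrac12\varepsilon^{ab}{}_{cd}\,x^{cd},
\end{equation}
a wedge product being understood for $\g$-valued forms. The operator $\star$ is symmetric and $\star^2=-1$. The endomorphisms of $\g$ commuting with the adjoint action are the real combinations of $1$ and $\star$. With $(e\wedge e)^{ab}=e^a\wedge e^b$ one has $\la e\wedge e,\Omega\ra=R\,\vol$.

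We shall need the basic lemma of the Einstein--Cartan theory \cite{hehl}: for a coframe $\theta$ and a $\g$-valued 1-form $K$,
\begin{equation}\label{EC}
[K,\theta\wedge\theta]=0\quad\Longrightarrow\quad K=0 .
\end{equation}
Thus $D(\theta\wedge\theta)=0$ if and only if $\omega$ is the Levi--Civita connection of $\theta$.

The Lagrangians under study are
\begin{equation}\label{L}
L=f(\Omega)\,\vol=f(0)\,\vol+\la e\wedge e,z\Omega\ra+O(\Omega^2),\qquad z=1+\beta\star ,
\end{equation}
where $f$ is an analytic function of the components $R^{ab}{}_{cd}$, invariant under the connected Lorentz group. The constant $\beta$ multiplies the Holst term. All statements about $f$ refer to a sufficiently small neighbourhood of $\Omega=0$, and all statements about solutions refer to those with curvature in it.

Writing $\delta e^a=A^a{}_be^b$, we define a matrix $E$ and a $\g$-valued 2-form $\Pi$ by
\begin{equation}\label{var}
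\delta L=-2\tr(EA)\,\vol+\la\Pi,\delta\Omega\ra .
\end{equation}
For $f=R$, $E$ is the Einstein tensor and $\Pi=e\wedge e$. Since $\delta\Omega=D\delta\omega$, the field equations in empty space are $E=0$ and $D\Pi=0$.

We now build a family for which $D\Pi=0$ can be solved exactly. Let $F(Y)$ be an analytic invariant function of a symmetric matrix $Y$. Define the symmetric matrix $F'$ by $dF=\tr(F'dY)$, and assume $F'(0)=1$. By invariance, $F'(Y)$ commutes with $Y$. For a symmetric matrix $s$ put
\begin{equation}
(\Rop s)^a{}_c=R^{ab}{}_{cd}\,s^d{}_b ,
\end{equation}
so that $\Rop1$ is the Ricci tensor and $\tr(s'\,\Rop s)=\tr(s\,\Rop s')$. Consider the algebraic equations
\begin{subequations}\label{Ys}
\begin{align}
sY+Ys&=\Rop s+(\Rop s)^T, \label{Ya}\\
s&=\sqrt{F'(Y)} . \label{Yb}
\end{align}
\end{subequations}
At $\Omega=0$ they are solved by $Y=0$, and the Jacobian with respect to $Y$ is twice the identity. Hence they have a unique small analytic solution, $Y_{ab}(\Omega)=R_{(ab)}+O(\Omega^2)$. We define
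\begin{equation}\label{fF}
f_F(\Omega):=F\big(Y(\Omega)\big).
\end{equation}

The derivative of $f_F$ follows from an identity which uses \eqref{Ya} only. Multiplying \eqref{Ya} by $s$ and taking the trace gives $\tr(s^2Y)=\tr(s\,\Rop s)$. When this is differentiated at fixed $e$, the terms in $ds$ cancel by \eqref{Ya}, and we are left with
\begin{equation}\label{key}
\tr(s^2dY)\,\vol=s^c{}_a\,s^d{}_b\,dR^{ab}{}_{cd}\,\vol=\la\theta\wedge\theta,d\Omega\ra ,
\end{equation}
where
\begin{equation}\label{theta}
\theta^a=u^a{}_b\,e^b,\qquad u=\sqrt{\det s}\;s^{-1},\qquad s=\sqrt{\det u}\;u^{-1}.
\end{equation}
The second equality in \eqref{key} is the formula $\la e\wedge e,\Omega\ra=R\,\vol$ applied to the coframe $\theta$. By \eqref{Yb}, the left side of \eqref{key} is $df_F\,\vol$. A variation of $e$ at fixed $\Omega$ changes $R^{ab}{}_{cd}$ by $-R^{ab}{}_{md}A^m{}_c-R^{ab}{}_{cm}A^m{}_d$. For $L=f_F(z\Omega)\,\vol$ we therefore obtain
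\begin{equation}\label{PiE}
\Pi=z\,\theta\wedge\theta,\qquad E=s\,\Rop s-\tfrac12F(Y),
\end{equation}
with $\Rop$ now built from $z\Omega$.

By \eqref{EC}, the equation $D\Pi=0$ says that $\omega$ is the Levi--Civita connection of $\theta$, whose metric is
\begin{equation}\label{gbar}
\bar g_{ij}=g_{ih}\,(u^2)^h{}_j .
\end{equation}
Then $\Omega^a{}_b\wedge\theta^b=0$, so that $\star\Omega$ does not contribute to $\Rop s$. In the frame $\theta$, the Ricci tensor of $\bar g$ is the matrix $(\Rop u^{-1})\,u^{-1}$. Passing to the frame $e$ multiplies it by $u$ on both sides. Writing $\overline{\rm Ric}$ for the matrix $g^{ih}\bar R_{hj}$, we find
\begin{equation}\label{Ric}
\Rop s=s\;\overline{\rm Ric}.
\end{equation}
Since $\overline{\rm Ric}$ is symmetric, \eqref{Ya} gives $Y=\overline{\rm Ric}$, and
\begin{equation}\label{EY}
E=F'(Y)\,Y-\tfrac12F(Y).
\end{equation}

The right side of \eqref{EY} has at $Y=0$ the invertible differential $Y\mapsto Y-\frac12\tr Y$. It therefore has a Lorentz covariant local inverse, $Y=\mathcal Y(E)$. In empty space $Y=\mathcal Y(0)$ and $u$ are constant multiples of the identity. The torsion then vanishes and $g$ is an Einstein metric.

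Let us look at some examples, with $\beta=0$. If $F=f(\tr Y)$, then $s$ is a multiple of the identity, $\tr Y=R$ and $f_F=f(R)$. If $F=\tr Y+\alpha\tr Y^2$, expansion of \eqref{Ys} and \eqref{key} gives
\begin{equation}\label{quad}
f_F=R+\alpha R_{(ab)}R^{(ab)}+\alpha^2\left(R^{(ac)}R^{(bd)}R_{abcd}-R^{(ab)}R_{(bc)}R^{(cd)}\eta_{da}\right)+O(\Omega^4),
\end{equation}
where the Weyl tensor enters at third order. Finally, for
\begin{equation}\label{toy}
F=\tr\left[Y(1-\lambda Y)^{-1}\right],\qquad s=(1-\lambda Y)^{-1},
\end{equation}
eq.~\eqref{Ya} becomes the linear equation $s-1=\lambda\Rop_+s$, with $\Rop_+s$ the symmetric part of $\Rop s$. The Lagrangian is then the rational function
\begin{equation}\label{rational}
f_F=\lambda^{-1}\tr\left[(\mathrm{id}-\lambda\Rop_+)^{-1}1-1\right]
=R+\lambda R_{(ab)}R^{(ab)}+\lambda^2R^{(ac)}R^{(bd)}R_{abcd}+\dots
\end{equation}

\section{Field equations in presence of matter}

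As in \cite{CCSV}, we add a matter Lagrangian density $\mathcal L_m$ which depends on the metric and not on the connection. With $\Sigma_{ij}=-|g|^{-1/2}\,\delta\mathcal L_m/\delta g^{ij}$, the field equations become
\begin{equation}\label{FE}
E=\Sigma,\qquad D\Pi=0 .
\end{equation}
For the Lagrangians $f_F(z\Omega)$, the computation of Sec.~II reduces them to
\begin{equation}\label{einstein}
\bar R_{ij}=g_{ih}\,\mathcal Y(\Sigma)^h{}_j .
\end{equation}
Here $\bar g$ is given by \eqref{gbar}, and $u=u(\Sigma)$ is obtained by inserting $Y=\mathcal Y(\Sigma)$ in \eqref{Yb} and \eqref{theta}. Conversely, take a solution of \eqref{einstein} and let $\omega$ be the Levi--Civita connection of $\theta=ue$. By \eqref{Ric}, $\mathcal Y(\Sigma)$ solves \eqref{Ys}, and so \eqref{FE} holds.

The same $\omega$ represents $\Gamma$ in the coframe $e$, and the Levi--Civita connection $\bar\Gamma$ of $\bar g$ in the coframe $\theta$. Therefore $\nabla=u\circ\bar\nabla\circ u^{-1}$, that is
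\begin{subequations}\label{conn}
\begin{align}
\Gamma_{ij}{}^h&=\bar\Gamma_{ij}{}^h+u^h{}_k\,\bar\nabla_i(u^{-1})^k{}_j ,\label{Gamma}\\
T_{ij}{}^h&=u^h{}_k\left[\bar\nabla_i(u^{-1})^k{}_j-\bar\nabla_j(u^{-1})^k{}_i\right].\label{torsion}
\end{align}
\end{subequations}
The torsion is an explicit function of $g$, $\Sigma$ and their first derivatives. For $f(R)$ one has $u=\sqrt\varphi$ with $\varphi=f'$, and \eqref{torsion} reduces to the result of \cite{CCSV}, namely $T_{ij}{}^h=-(\partial_i\varphi\,\delta^h_j-\partial_j\varphi\,\delta^h_i)/2\varphi$.

Let us return to a general Lagrangian \eqref{L}, and ask when a similar elimination of the torsion is possible. Fix a space-time point and a coframe at it, so that $\Omega$ ranges over the 36-dimensional space $\Lambda^2\otimes\g$. Denote by $E'$ and $H$ the derivatives of $E$ and $\Pi$ with respect to $\Omega$, and by $P$ the derivative of $\Pi$ with respect to $e$.

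At $\Omega=0$, $E'X$ is the Einstein contraction of $zX$, which maps onto all $4\times4$ matrices. Hence, near the origin,
\begin{equation}
N:=\ker E'\quad\text{has dimension }20,\qquad
\Ss:=\{\Omega:\ E=E^T\}\quad\text{has dimension }30 .
\end{equation}
The curvature of every solution lies in the manifold $\Ss$, and $N$ is tangent to $\Ss$. Because second derivatives of $L$ commute, $H$ is symmetric and $N$ is the orthogonal complement of the image of $P$. In particular $P$ has rank 16.

The symmetries of $L$ give two identities. Inserting an infinitesimal Lorentz transformation in \eqref{var}, we get
\begin{equation}\label{lorentz}
[\Pi,\Omega]=0\qquad\text{on }\Ss .
\end{equation}
Next, let $A\in\gl$ act as a derivation on the form indices only. General covariance means that $P(A\cdot e)+H(A\cdot\Omega)=A\cdot\Pi$, whence
\begin{equation}\label{diffeo}
\la A\cdot\Pi,X\ra=\la A\cdot\Omega,HX\ra\qquad\text{for }X\in N .
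\end{equation}

Now write $\omega=\tilde\omega-K$, where $\tilde\omega$ is the Levi--Civita connection of $e$ and $K$ is the contorsion. Put $X_m^{ab}=\frac12\tilde\nabla_mR^{ab}{}_{cd}\,e^c\wedge e^d$. The equation $D\Pi=0$, the Bianchi identity $D\Omega=0$ and the derivative of $E=\Sigma$ read
\begin{equation}\label{system}
e^m\wedge HX_m=[K,\Pi],\qquad e^m\wedge X_m=[K,\Omega],\qquad E'X_m=\tilde\nabla_m\Sigma .
\end{equation}
For given $\Omega$ and $\tilde\nabla\Sigma$, this is a linear algebraic system in the unknowns $K$ and $X_m$. We say that the theory has \emph{algebraic torsion} when
\begin{itemize}
\item[(A)] at every point of $\Ss$ the system \eqref{system} determines $K$, that is, each of its solutions with $\tilde\nabla\Sigma=0$ has $K=0$.
\end{itemize}
This is the mechanism of \cite{CCSV}, where the trace of the third equation removes $\partial_iR$ from the first. Notice that (A) allows $K$ to depend on the whole curvature, and assumes no auxiliary metric.

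There is a Hamiltonian counterpart of (A). On a surface $t=\text{const}$, with $\xi=dt$, the momenta of the spatial components of $\omega$ are the 18 components of $\xi\wedge\Pi$. A change of the velocities adds to $\Omega$ a term $\xi\wedge\chi$. The Jacobian of the momenta with respect to the tetrad and the velocities is therefore
\begin{equation}\label{J}
J(\delta e,\chi)=\xi\wedge\big(P\,\delta e+H(\xi\wedge\chi)\big).
\end{equation}
A $\g$-valued 1-form $\chi'$ annihilates the image of $J$ exactly when $X=\xi\wedge\chi'$ lies in
\begin{equation}\label{Nxi}
N_\xi:=\{X\in N:\ \xi\wedge X=0,\ \ \xi\wedge HX=0\}.
\end{equation}
Thus $J$ has rank $18-\dim N_\xi$. In the Einstein--Cartan theory the rank is 12, and the six relations among the momenta are the simplicity constraints \cite{AS,KM}. Our second condition is
\begin{itemize}
\item[(B)] at every point of $\Ss$, and for every timelike $\xi$, the Jacobian $J$ has rank 12.
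\end{itemize}
Since $e$ is varied freely in \eqref{J}, this degeneracy does not rely on solving the tetrad equation with a particular source. In this respect (B) differs from the vacuum condition studied in \cite{KM}.

\section{Classification of the theories with algebraic torsion}

Some changes of the Lagrangian are immaterial. The Euler and Pontryagin terms $\frac12\la\kappa\Omega,\Omega\ra$, with $\kappa=\kappa_1+\kappa_2\star$ constant, leave $E$ unchanged and add $\kappa\Omega$ to $\Pi$. They only add $\kappa$ times the second equation of \eqref{system} to the first. A term which vanishes on $\Ss$ together with its first derivatives changes neither $E$ nor $\Pi$ on $\Ss$. Hence it does not change $\Ss$, $N$ or the restriction of $H$ to $N$; an example is $R_{[ab]}R^{[ab]}$ added to $R$.

We call two Lagrangians \emph{equivalent} when they differ by terms of these two kinds. They have the same solutions, and each of (A) and (B) holds for both or for neither. The third condition is
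\begin{itemize}
\item[(C)] $f$ is equivalent to $f_F(z\Omega)$ for some $F$.
\end{itemize}
Since $z$ is invertible, symmetric and commutes with the adjoint action, the use of $z\Omega$ as variable preserves the form of \eqref{system} and \eqref{Nxi}. So we may set $z=1$ throughout this section.

We begin with the linear algebra at $\Omega=0$. The wedge product defines on $\Lambda^2$ a scalar product $(\cdot,\cdot)$ of signature $(3,3)$, whose null vectors are the simple 2-forms. The map $x\mapsto\la e\wedge e,x\ra$ identifies $\g$ with $\Lambda^2$ and makes the two scalar products proportional. Elements of $\Lambda^2\otimes\g$ become $6\times6$ matrices, with the $\g$ index on the left and with transposition referring to $(\cdot,\cdot)$.

The form $e\wedge e$ is then a multiple of the identity. Since $\mathfrak{sl}(4)\cong\mathfrak{so}(3,3)$,
\begin{equation}\label{co}
\operatorname{im}P=\gl\cdot(e\wedge e)=\mathbb R\,1\oplus\{\text{antisymmetric matrices}\}.
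\end{equation}
Hence the value $N_0$ of $N$ at the origin consists of the symmetric traceless matrices. These are the tensors with the algebraic symmetries of a Riemann tensor, and they are spanned by the squares $\sigma\otimes\sigma$ of simple 2-forms. We need two dimensions:
\begin{equation}\label{dims}
\dim\{X\in N_0:\ \xi\wedge X=0\}=6,\qquad
\dim\{(X_m)\in N_0^4:\ e^m\wedge X_m=0\}=60 .
\end{equation}
For $\xi\neq0$, the first space is the symmetric square of the three-dimensional space $\xi\wedge\Lambda^1$. The second is the space of tensors with the symmetries of the covariant derivative of a Riemann tensor, whose dimension is well known \cite{fulling}.

It is now easy to see that (C) implies (A) and (B). For $f_F$ we have $\Pi=\theta\wedge\theta$ identically, so both $P$ and $H$ take values in the 16-dimensional space $\gl\cdot\Pi$. As $P$ has rank 16, this space is $N^\perp$, and the symmetry of $H$ gives $HN=0$. The homogeneous system \eqref{system} then contains $[K,\theta\wedge\theta]=0$, and (A) follows from \eqref{EC}. Moreover $N$ is the image of $N_0$ under the linear map taking $e$ to $\theta$. So $\dim N_\xi=6$ by \eqref{dims}, which is (B).

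For the converse, assume either (A) or (B). The argument has five steps. We shall use several times the fact that a homogeneous linear system with only the zero solution keeps this property under small changes of its coefficients.

\medskip
\emph{First step: the admissible derivatives of the curvature.} At a point of $\Ss$ let
\begin{equation}
\mathcal P=\{(X_m)\in N^4:\ e^m\wedge X_m=0,\ \ e^m\wedge HX_m=0\}.
\end{equation}
Under (B), $\mathcal P$ contains $X_m=\xi_mX$ for every timelike $\xi$ and every $X$ in the six-dimensional space $N_\xi$.

Under (A), $\mathcal P$ is the whole solution space of the 48 equations
\begin{equation}
U:=e^m\wedge HX_m-[K,\Pi]=0,\qquad V:=e^m\wedge X_m-[K,\Omega]=0
\end{equation}
in the $80+24$ unknowns $X_m\in N$ and $K$. These equations are not independent. For every vector $v$ we have identically
\begin{equation}
\la\iota_v\Pi,V\ra-\la\iota_v\Omega,U\ra=0 .
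\end{equation}
Indeed, the terms in $X_m$ cancel by \eqref{diffeo} with $A=e^m\wedge\iota_v$. The terms in $K$ add up, apart from a sign, to $\la K,\iota_v[\Pi,\Omega]\ra$, which vanishes by \eqref{lorentz}. The four relations are independent, because $v\mapsto\iota_v\Pi$ is injective near the origin. Hence $\dim\mathcal P\ge104-44=60$.

Take any sequence of points of $\Ss$ tending to the origin. Along a subsequence, the spaces $\mathcal P$ converge in a Grassmannian to a subspace $\mathcal P_\infty$ of the second space in \eqref{dims}. Under (A), $\mathcal P_\infty$ is the whole of that space, by dimension. Under (B), the spaces $N_\xi$ converge for the same reason to the first space in \eqref{dims}. In both cases
\begin{equation}\label{limit}
(\xi_m\,\sigma\otimes\sigma)\in\mathcal P_\infty\qquad\text{for all timelike }\xi\text{ and all }\sigma=\xi\wedge\zeta .
\end{equation}

\medskip
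\emph{Second step: a rigidity property of $N_0$.} Let $h:N_0\to\Lambda^2$ be a linear map such that
\begin{equation}\label{h}
\xi\wedge h(\sigma\otimes\sigma)=0\qquad\text{for all timelike }\xi\text{ and all }\sigma=\xi\wedge\zeta .
\end{equation}
We show that $h(X)=\la x,X\ra$ for some $x\in\g$.

Condition \eqref{h} is polynomial in $\xi$, so it holds for all $\xi$. Put $Q(\sigma)=h(\sigma\otimes\sigma)$. Exchanging $\xi$ and $\zeta$ gives $\xi\wedge Q=\zeta\wedge Q=0$, so $Q(\sigma)$ is proportional to $\sigma$ for every simple $\sigma$.

Extend the component $Q_{01}$ to a quadratic form on $\Lambda^2$. In the hyperplane $\sigma_{01}=0$ it vanishes on the null cone of the irreducible indefinite form $\sigma_{02}\sigma_{13}-\sigma_{03}\sigma_{12}$, and is therefore a multiple of that form. It follows that
\[
Q_{01}=\sigma_{01}\,\ell(\sigma)+\text{const}\cdot(\sigma,\sigma),
\]
with $\ell$ linear. Thus $Q(\sigma)=\ell(\sigma)\sigma$ for simple $\sigma$ with $\sigma_{01}\ne0$, and by continuity for all simple $\sigma$. Since the squares $\sigma\otimes\sigma$ span $N_0$, the claim follows. The maps satisfying \eqref{h} thus form a six-dimensional space.

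\medskip
\emph{Third step: the Hessian on $N$.} Let $\mathcal H$ be the space of linear maps $h:N\to\Lambda^2$ with $e^m\wedge h(X_m)=0$ on $\mathcal P$. It contains the six independent contractions $X\mapsto\la x,X\ra$. Suppose that $\dim\mathcal H\ge7$ along a sequence tending to the origin. Passing to a subsequence and using \eqref{limit}, we would obtain a seven-dimensional space of maps satisfying \eqref{h}, which is impossible.

Near the origin, therefore, $\mathcal H$ consists of the contractions only. Each component $X\mapsto\la x,HX\ra$ of $H$ belongs to $\mathcal H$, by the definition of $\mathcal P$. Hence
\begin{equation}\label{HC}
HX=CX\qquad\text{for }X\in N ,
\end{equation}
where $C$ is an endomorphism of $\g$ depending on the point of $\Ss$. It is the unique solution of the linear equations \eqref{HC}, so it is analytic on $\Ss$.

Since $H$ is symmetric, the antisymmetric part $C_-$ of $C$ satisfies $\la C_-X,X'\ra=0$ for $X,X'\in N$. At the origin this gives $(C_-\sigma,\sigma')(\sigma,\sigma')=0$ for all simple $\sigma,\sigma'$. The pairs with $(\sigma,\sigma')\neq0$ are dense among these, and simple forms span $\Lambda^2$. So the only solution is $C_-=0$, and the same holds near the origin. Thus $C$ is symmetric.

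Set $S=\Pi-C\Omega$, which equals $e\wedge e$ at the origin. By \eqref{diffeo} and \eqref{HC}, $\la A\cdot S,X\ra=0$ for $X\in N$. Comparing dimensions,
\begin{equation}\label{perp}
N^\perp=\gl\cdot S .
\end{equation}

\medskip
\emph{Fourth step: $C$ is constant.} The symmetric operator $H-C$ vanishes on $N$, so its image lies in $N^\perp$. By \eqref{perp} there is an analytic $\gl$-valued 1-form $\Theta$ on the manifold $\Ss$ such that
\begin{equation}\label{pfaff}
d\Pi-C\,d\Omega=\Theta\cdot S,\qquad\text{or}\qquad dS=\Theta\cdot S-dC\,\Omega .
\end{equation}
Here $d$ is the exterior derivative on $\Ss$. Applying it to the first equation and using the second, we obtain
\begin{equation}
-dC\wedge(d\Omega-\Theta\cdot\Omega)=\left(d\Theta-\tfrac12[\Theta,\Theta]\right)\cdot S .
\end{equation}
Put $\gamma=dC$ and $\Psi(X)=X-\Theta(X)\cdot\Omega$. For all $X,X'$ tangent to $\Ss$ we then have
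\begin{equation}\label{gamma}
\gamma(X)\,\Psi(X')-\gamma(X')\,\Psi(X)\in\gl\cdot S .
\end{equation}
This is a homogeneous linear system for a linear map $\gamma$ from the tangent space of $\Ss$ to the symmetric $6\times6$ matrices. It suffices to show that it has only the zero solution at the origin.

There $\Psi$ is the identity. By \eqref{co}, eq.~\eqref{gamma} says that the symmetric part of $\gamma(X)X'-\gamma(X')X$ is a multiple of $1$. In particular this symmetric part vanishes whenever its rank is less than six. The tangent space has dimension 30 and contains $N_0$ and $e\wedge e$. So it is the sum of all the symmetric matrices and of a nine-dimensional space of antisymmetric ones.

Choose first $X=x\otimes x$ and $X'=y\otimes y$, with $x,y\in\Lambda^2$ independent. The rank is at most four, so in terms of the symmetric product
\begin{equation}
\big(\gamma(X)y\big)\odot y=\big(\gamma(X')x\big)\odot x .
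\end{equation}
By unique factorization, $\gamma(X)y=\nu x$ and $\gamma(X')x=\nu y$ with the same number $\nu$. The symmetric matrix $\gamma(x\otimes x)$ thus has its image in $\mathbb Rx$, and equals $\mu(x)\,x\otimes x$. Moreover $\mu(x)(x,y)=\nu=\mu(y)(x,y)$. Given two nonzero vectors, there is a third which is neither parallel nor orthogonal to either of them. Hence $\mu$ is a constant, and $\gamma(X)=\mu X$ for every symmetric $X$.

Choose next $X=x\otimes x$ and $X'=Z$, an antisymmetric tangent vector. The symmetric part is $x\odot(\mu Z^Tx-\gamma(Z)x)$, of rank at most two. It must vanish for all $x$, so $\gamma(Z)=-\mu Z$. The left side is symmetric and the right side antisymmetric, so both are zero. As there are nonzero $Z$, we get $\mu=0$ and $\gamma=0$.

It follows that $dC=0$ near the origin. The value of $C$ at the origin commutes with the Lorentz group, so $C=\kappa=\kappa_1+\kappa_2\star$.

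\medskip
\emph{Fifth step: reconstruction of $F$.} Eq.~\eqref{pfaff} now reads $dS=\Theta\cdot S$. Integrating it along paths from the origin, we see that $S$ stays in the $GL(4)$ orbit of $e\wedge e$. In other words
\begin{equation}\label{mom}
\Pi=\theta\wedge\theta+\kappa\,\Omega\quad\text{on }\Ss,\qquad \theta=ue,\quad u(0)=1 .
\end{equation}
The map $u\mapsto(ue)\wedge(ue)$ is an immersion, so $u$ is unique, analytic and Lorentz covariant. By subtracting a topological term from $L$ we may set $\kappa=0$.

We claim that $u$ is symmetric. By \eqref{HC}, $u$ is constant along $N$, which is tangent to the fibres of the submersion $E$ from $\Ss$ to the symmetric matrices. So $u$ is an analytic covariant function of $E-E(0)$, and each of its Taylor terms is a covariant polynomial. When the argument is diagonal, the value of such a polynomial commutes with the rotations by $\pi$ about the three spatial axes, and is therefore diagonal. By covariance, the value is symmetric on the open set of arguments with four distinct real eigenvalues. Being a polynomial, it is symmetric everywhere.

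Now define $s$ by \eqref{theta}, and $Y$ as the solution of the linear equation \eqref{Ya}. By \eqref{mom} and \eqref{key},
\begin{equation}
df=\tr(s^2\,dY)\qquad\text{on }\Ss .
\end{equation}
Since $Y_{ab}=R_{(ab)}+O(\Omega^2)$, the map $Y$ is a submersion from $\Ss$ to the symmetric matrices. Therefore $f=F(Y)$ on $\Ss$, for an analytic invariant function $F$ with $F'(Y)=s^2$ and $F'(0)=1$.

The pair $(s,Y)$ thus solves both equations \eqref{Ys} for this $F$, so that $f=f_F$ on $\Ss$. By \eqref{mom} and \eqref{PiE}, the two Lagrangians also have the same $\Pi$ on $\Ss$, that is, the same first derivatives in all directions. This is (C). Finally, the construction uses only data which equivalent Lagrangians share, and applied to $f_F$ it returns $F$.

\medskip
We have proved the main result. \emph{For a Lagrangian of the form \eqref{L}, the conditions (A), (B) and (C) are equivalent, and the function $F$ in (C) is unique. In every theory with algebraic torsion, the field equations reduce to \eqref{einstein} and the connection is given by \eqref{conn}.}

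\section{Equivalence with Palatini and scalar-tensor theories}

Consider the Palatini theory with Lagrangian density $\sqrt{|g|}\,F\big(g^{ih}R_{(hj)}\big)+\mathcal L_m$ and an unconstrained connection. Its field equations are known \cite{afonso,BD}. Up to a projective transformation, the connection is the Levi--Civita connection of the metric $\bar g$ defined by $\sqrt{|\bar g|}\,\bar g^{ij}=\sqrt{|g|}\,\partial F/\partial R_{(ij)}$. The remaining equation is $F'(Y)Y-\frac12F(Y)=\Sigma$, with $Y=\overline{\rm Ric}$.

Since $(\det u)\,u^{-2}=s^2=F'$, this metric is the one in \eqref{gbar}, and the remaining equation is \eqref{einstein}. Together with Sec.~IV, this gives the following extension of the equivalence found in \cite{CCSV}. \emph{For each $\beta$, the equivalence classes of Lagrangians with algebraic torsion are in one-to-one correspondence with the analytic Ricci-based Palatini Lagrangians with $F'(0)=1$. Corresponding theories have the same equations for the metric and the matter fields.}

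The two geometries differ, since one has torsion and the other non-metricity. By \eqref{Gamma} the connections are related by conjugation with $u$. For scalar $u$ this is the projective transformation of \cite{CCSV,IPT}, but in general it is not projective.

The scalar-tensor description of \cite{CCSV} extends as well. For $\beta=0$, consider the action
\begin{equation}\label{aux}
\mathcal A=\int\left[\sqrt{|g|}\left(s^c{}_a\,s^d{}_b\,R^{ab}{}_{cd}-\tr(s^2Y)+F(Y)\right)+\mathcal L_m\right]d^4x ,
\end{equation}
with $s$ and $Y$ independent symmetric fields. Their equations are \eqref{Ys}, and eliminating them gives back $f_F$. The action \eqref{aux} makes sense at any curvature, and so continues the theory beyond the neighbourhood used above.

For $s=\sqrt\varphi$ and $F=f(\tr Y)$, eq.~\eqref{aux} reduces to the Brans--Dicke action with torsion of \cite{CCSV}. Conversely, if $s$ is always a multiple of the identity, then $dF$ is proportional to $d\tr Y$, and $F$ depends on the trace only. In all the other theories the effective field is a symmetric tensor rather than a scalar.

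One may ask whether the dependence on the Weyl tensor in \eqref{quad} could be avoided. Suppose that $f$ has algebraic torsion and depends only on the Ricci tensor $R_{ab}$, not necessarily symmetric. Then $\beta=0$, and $N_0$ is the kernel of the Ricci contraction. Thus $\la\Pi,X\ra=0$ for all $X\in N_0$ and all $\Omega$. Differentiating at the origin gives $HN_0=0$, so $\kappa=0$. By \eqref{mom},
\begin{equation}
s^c{}_a\,s^d{}_b\,X^{ab}{}_{cd}=0\qquad\text{for }X\in N_0 .
\end{equation}

Take $Y=\mathrm{diag}(y_0,\dots,y_3)$, so that $s=\mathrm{diag}(s_0,\dots,s_3)$ with $s_a^2=\partial F/\partial y_a$. Take also $X^{ab}=w_{ab}\,e^a\wedge e^b$ (no sum), with $w_{ab}$ symmetric, $w_{01}=w_{23}=1$, $w_{02}=w_{13}=-1$ and $w_{03}=w_{12}=0$. This $X$ has zero Ricci contraction, and we get
\begin{equation}
(s_0-s_3)(s_1-s_2)=0 .
\end{equation}
By analyticity, one of the two factors vanishes identically. Now $F$ is a symmetric function of all four $y_a$, because its Taylor terms are invariant under the complexified Lorentz group. Hence all the $s_a$ coincide, and $F$ depends only on $\tr Y$.

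We conclude that \emph{a function of the Ricci tensor, of the form \eqref{L}, has algebraic torsion if and only if it is equivalent to a function of $R$}. If it depends on $R_{(ab)}$ only, it is then equal to a function of $R$, since $R_{(ab)}$ takes all small values on $\Ss$. In particular, $R+\alpha R_{(ab)}R^{(ab)}$ with $\alpha\ne0$ and the Born--Infeld determinant fail both (A) and (B) when the connection is metric compatible. The higher terms in \eqref{quad} restore these properties.

\section{Applications to FRW cosmology}

Let $g=-dt^2+a^2d\ell^2$, with $d\ell^2$ of constant curvature $k$, and let $\Sigma=\mathrm{diag}(-\rho,p,p,p)$. Since $\mathcal L_m$ does not contain the connection, the usual law $\dot\rho+3(\rho+p)\dot a/a=0$ holds. We have $s=\mathrm{diag}(s_0,s_1,s_1,s_1)$, and $\bar g$ is again a FRW metric, with time and scale factor
\begin{equation}
d\bar t=(s_1^3/s_0)^{1/2}\,dt,\qquad b=(s_0s_1)^{1/2}\,a .
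\end{equation}
With an index raised by $\bar g$, its Ricci tensor is $u^{-2}Y=(\Sigma+\frac12F)/\det s$. Denoting $d/d\bar t$ by a prime, we obtain the Friedmann equations of all the theories with algebraic torsion:
\begin{equation}\label{friedmann}
3\,\frac{b'^2+k}{b^2}=\frac{\rho+3p+F}{2s_0s_1^3},\qquad
3\,\frac{b''}{b}=\frac{F-2\rho}{2s_0s_1^3}.
\end{equation}
By \eqref{torsion}, the nonzero torsion 2-forms are $T^n=\tau\,e^0\wedge e^n$, for $n=1,2,3$, with
\begin{equation}\label{tau}
\tau=\frac{\dot a}{a}-\frac{s_0}{s_1}\,\frac{\dot b}{b}.
\end{equation}
For $s_0=s_1=\sqrt\varphi$ and $p=0$ these are the equations of \cite{CCSV}, with $\tau=-\dot\varphi/2\varphi$.

As an example, take the rational Lagrangian \eqref{rational}. Eq.~\eqref{EY} becomes
\begin{equation}\label{toyeq}
s^2-s-\tfrac12\tr(s-1)=\lambda\Sigma .
\end{equation}
For dust it is solved exactly, in terms of a parameter $w$, by
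\begin{equation}
s_1=1+w,\qquad s_0=1-w+2w^2,\qquad \lambda\rho=2w(1-w)(1+2w^2).
\end{equation}
Since $\lambda F=\tr(s-1)=2w(1+w)$, the first Friedmann equation is
\begin{equation}
3\,\frac{b'^2+k}{b^2}=\frac{2w\,(1+w^2-w^3)}{\lambda\,(1-w+2w^2)(1+w)^3},
\end{equation}
and at low density $\tau=\lambda\rho\,\dot a/a+O(\lambda^2)$.

For radiation, put $x=\lambda\rho\propto a^{-4}$. Up to terms of third order, \eqref{toyeq} gives $s_0=1-x-\frac13x^2$ and $s_1=1+\frac13x+\frac59x^2$. Then \eqref{tau} yields
\begin{equation}
\tau=\tfrac89\,\lambda^2\rho^2\,\frac{\dot a}{a}+O(\lambda^3).
\end{equation}
Traceless matter therefore generates torsion. This cannot happen in an $f(R)$ theory of the form \eqref{L}, where $\varphi$ depends on the trace of $\Sigma$ only.

\section{Discussion and Conclusions}

The three features of $f(R)$ gravity found in \cite{CCSV} are algebraic torsion, an Einstein frame and the equivalence with a Palatini theory. We have shown that, for curvature Lagrangians of the form \eqref{L}, the first implies the other two. The Lagrangians having these features are parametrized by a function of four invariants instead of one. They realize every analytic Ricci-based Palatini theory with a GR limit in a geometry where parallel transport preserves lengths.

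The classification has definite limits. It is local in the curvature and assumes analyticity at zero, so it does not cover Lagrangians such as $R-\mu^4/R$ or pure $R^2$. It does not include explicit torsion terms in the action, or matter coupled to the connection. Moreover, (A) and (B) concern the first derivatives of the field equations and the primary constraints. We have not carried out the Dirac analysis of the theories which violate them, and we make no claim on their number of degrees of freedom or on their stability.

Finally, spinless matter cannot distinguish a theory $f_F$ from its Palatini counterpart. Solutions and observational bounds obtained for Ricci-based gravity with such matter \cite{BI} carry over wherever $u$ is real and invertible. A difference can only arise through spin, which couples to the torsion \eqref{torsion}. The coupling to Dirac fields, whose energy--momentum tensor itself contains the connection, is the natural next problem.

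\end{document}
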